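\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bi}{\partial'_{\infty}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\claimend}{\hfill$\circledast$\medskip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

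\begin{document}

\title[Boundary problems for conformal solitons]{Short proofs for the Plateau and Dirichlet problems for conformal solitons in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Mari, Rocha de Oliveira, Savas-Halilaj and Sodr\'e de Sena on the Plateau and Dirichlet problems at infinity for horo-expanders in $\h^{n+1}$. For the first problem, Euclidean spheres are the only barriers we need. For the second, on a mean convex domain in a slab, the solution is a limit of solutions of penalized equations on flat tori. This single limit handles continuous data, vanishing data and unbounded domains together. Finally, one square-root barrier shows that mean convexity cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A family of immersions into a Riemannian manifold is a \emph{mean curvature flow} if its velocity equals its unnormalized mean curvature vector ${\bf H}$. The simplest flows carry a fixed submanifold along the trajectories of a vector field. Such a submanifold satisfies an elliptic equation, which leads to the following notion; see for example \cite{alias}.

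\begin{definition}
A submanifold is a \emph{soliton with respect to} a vector field $X$ if ${\bf H}=X^\perp$, where $X^\perp$ is the normal part of $X$. It is a \emph{conformal soliton} if $X$ is conformal.
\end{definition}

Our ambient manifold is the half-space
\[
\h^{n+1}=\{(x_0;x):x_0>0,\ x\in\R^n\},\qquad \g_\h=x_0^{-2}\g_\R ,
\]
where $\g_\R$ is the Euclidean metric. Its ideal boundary consists of $\bi\h^{n+1}=\{x_0=0\}\cong\R^n$ and one further point ${\rm p}_\infty$. We write $\partial_\infty E$ for the set of ideal limit points of $E\subset\h^{n+1}$. The solitons with respect to the conformal field $-\partial_0$ are called \emph{horo-expanders}. They were studied by Mari, Rocha de Oliveira, Savas-Halilaj and Sodr\'e de Sena \cite{MRSS}, who classified the cylindrical and rotational ones and used them as barriers to solve two boundary value problems. The purpose of this paper is to prove these two results, Theorems A and B of \cite{MRSS}, directly. The classification and rigidity theorems of \cite{MRSS} are neither used nor reproved.

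In the first statement, $[W]$ is the current of integration over $W$, $\partial[W]$ is its boundary, and $\spt$ denotes the support.

\begin{mythm}[Plateau's problem]\label{thmA}
Let $A\subset\bi\h^{n+1}$ be a bounded set which is the closure of its interior, and let $\Sigma=\partial A$. There is a closed set $W\subset\h^{n+1}$ of locally finite perimeter such that, for $M=\partial[W]$:
\begin{enumerate}[\rm(1)]
\item $\partial_\infty W=A$ and $\partial_\infty\spt M=\Sigma$.
\item Away from a closed set of Hausdorff dimension at most $n-7$, $\spt M$ is a smooth horo-expander. If $n<7$, it is a smooth, properly embedded hypersurface.
\end{enumerate}
\end{mythm}

The second statement concerns graphs $\{x_0=u(x)\}$ over open sets $\Omega\subset\R^n$. As we recall in Section \ref{sec2}, the graph of a positive function $u$ is a horo-expander exactly when
\begin{equation}\label{SE}\tag{SE}
\diver\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=\frac{f(u)}{\sqrt{1+|Du|^2}},\qquad\text{where}\quad f(t)=-\frac nt-\frac1{t^2}.
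\end{equation}

\begin{mythm}[Dirichlet's problem]\label{thmB}
Let $\Omega\subset\R^n$ be an open set with $C^2$ boundary, lying between two parallel hyperplanes. Let $H_{\partial\Omega}$ be the Euclidean mean curvature of $\partial\Omega$ with respect to the inner normal.
\begin{enumerate}[\rm(1)]
\item Suppose $H_{\partial\Omega}\ge0$. Then every bounded continuous $\phi:\partial\Omega\to[0,\infty)$ is the boundary value of a function $u\in C^\infty(\Omega)\cap C(\overline\Omega)\cap L^\infty(\Omega)$ which is positive and solves \eqref{SE} in $\Omega$.
\item Suppose that $\Omega$ is bounded and $H_{\partial\Omega}$ is negative somewhere. Then some continuous $\phi:\partial\Omega\to(0,\infty)$ is not the boundary value of any such function.
\end{enumerate}
\end{mythm}

In \cite{MRSS} the set $\Omega$ is also assumed to be connected and of class $C^3$.

\begin{remark}
We comment on the proofs and on the origin of their ingredients.
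\begin{enumerate}[\rm(1)]
\item In \cite{MRSS}, Theorem \ref{thmA} is obtained by adapting the work of Lang \cite{lang} and of Cast\'eras, Holopainen \& Ripoll \cite{CHR} on Cartan-Hadamard manifolds. That route requires the curvature and geodesics of the Ilmanen metric, a foliation by bowl solitons, and a maximum principle for varifolds. We return to the scheme of Anderson \cite{anderson} and Hardt \& Lin \cite{HL} for minimal hypersurfaces of $\h^{n+1}$. Half-spheres centered on $\bi\h^{n+1}$ are barriers, as in \cite{MRSS}. The new observation is that Euclidean spheres centered at height $1$ are barriers from the other side, and so replace the bowls.
\smallskip
\item Theorem \ref{thmB}(1) is proved in \cite{MRSS} in three stages: smooth positive data on bounded domains, then continuous positive data, then Perron's method with viscosity subsolutions. Bowls and grim-reaper cylinders give the height bounds, and an interior gradient estimate is quoted. For related results on bounded domains see \cite{serrin,bergner,CHH}. We solve no auxiliary Dirichlet problem. Instead, we add to the equation a term which vanishes in $\Omega$ and pulls $u$ towards $\phi$ outside $\Omega$, and we solve on a torus. Thus no estimate of derivatives up to the boundary is needed.
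\smallskip
\item Penalization outside the domain is a known device. The closest instance we know is due to Mooney \& Savin \cite{MS}, for the equation $u_{11}u_{22}=1$. The use of an increasing zeroth order term to bound the gradient and run the continuity method is as in Schoen \& Yau \cite{SY}. The interior gradient estimate, which we prove in full, follows Korevaar \cite{korevaar}. The logarithmic barrier is the classical one of \cite{JS,serrin}.
\smallskip
\item For Theorem \ref{thmB}(2) we follow, as does \cite{MRSS}, the two-step argument of Jenkins \& Serrin \cite{JS,serrin}. The square-root barrier from the minimal case \cite[Chapter 12]{giusti} turns out to absorb the term $f(u)$, so both steps follow from one lemma.
\end{enumerate}
\end{remark}

Section \ref{sec2} fixes the notation and lists the textbook results that we quote. Theorem \ref{thmA} is proved in Section \ref{sec3} and Theorem \ref{thmB} in Section \ref{sec4}. These two sections are independent.

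\section{Preliminaries}\label{sec2}

From now on, balls, distances, measures and differential operators are Euclidean, and repeated indices are summed.

\subsection{Solitons and the Ilmanen metric}
Let a hypersurface of $\h^{n+1}$ have Euclidean unit normal $\nu$ and Euclidean mean curvature vector $H\nu$, and put $\nu_0=\langle\nu,\partial_0\rangle$. Its hyperbolic mean curvature with respect to $x_0\nu$ is $x_0H+n\nu_0$, while $\g_\h(-\partial_0,x_0\nu)=-\nu_0/x_0$. Hence it is a horo-expander if and only if
\begin{equation}\label{soliton}
H=f(x_0)\nu_0=\langle D\log\lambda,\nu\rangle,\qquad\text{where}\quad\lambda=x_0^{-n}e^{1/x_0}.
\end{equation}
This is the Euler-Lagrange equation of $\int\lambda\,\di\Haus^n$, which is the area in the Ilmanen metric $\lambda^{2/n}\g_\R$; see \cite{ilmanen,MRSS}. For a graph, \eqref{soliton} becomes \eqref{SE}. Setting
\[
J=\sqrt{1+|Du|^2},\qquad a^{ij}=\delta_{ij}-\frac{u_iu_j}{J^2},\qquad Lu=a^{ij}u_{ij},
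\]
we may write \eqref{SE} as $Lu=f(u)$. Note that $f<0$, $f'>0$, $f(0^+)=-\infty$ and $f(\infty)=0$. The eigenvalues of $(a^{ij})$ lie in $[J^{-2},1]$, and $L(-u)=-Lu$. The only comparison principle we need is the pointwise fact that
\begin{equation}\label{touch}
Lu\le Lv\quad\text{at an interior local maximum of }u-v,
\end{equation}
which holds since $Du=Dv$ and $D^2u\le D^2v$ there. If $|D\rho|\equiv1$, then $D^2\rho\,D\rho=0$ and therefore
\begin{equation}\label{profile}
L\big(\omega(\rho)\big)=\frac{\omega''}{1+(\omega')^2}+\omega'\Delta\rho .
\end{equation}

\subsection{Standard facts}
For a set $E\subset\h^{n+1}$ of locally finite perimeter, with reduced boundary $\partial^*E$, put
\[
P(E;V)=\int_{V\cap\partial^*E}\lambda\,\di\Haus^n .
\]
We call $E$ \emph{minimizing} in an open set $U$ if $P(E;V)\le P(E';V)$ whenever $V$ is open and $E\triangle E'\Subset V\Subset U$. Since $P$ is the perimeter of a smooth Riemannian metric, the following hold; see \cite[Chapter 12]{maggi} and \cite[\S\S34, 37]{simon}.
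\begin{enumerate}
\item[(G1)] A sequence of sets with locally bounded perimeters in $U$ subconverges in $L^1_{\rm loc}(U)$, and $P$ is lower semicontinuous. If the sets are minimizing in $U$, the perimeter bound is automatic and the limit is minimizing in $U$.
\item[(G2)] If $E$ is minimizing in $U$, then $U\cap\spt\partial[E]$ is a smooth embedded solution of \eqref{soliton} away from a relatively closed set of dimension at most $n-7$, which is empty for $n<7$.
\end{enumerate}
From elliptic theory \cite{GT} we use the following. In (E3), $d$ is the signed distance to the boundary of a $C^2$ open set $\Omega$, taken positive in $\Omega$.
\begin{enumerate}
\item[(E1)] If $F$ is smooth, positive $C^{2,\alpha}$ solutions of $Lu=F(x,u)$ are smooth. Local bounds for $u$, $1/u$, $|Du|$ and the derivatives of $F$ give interior bounds for all derivatives of $u$; see \cite[Theorems 13.6, 6.2 and 6.17]{GT}.
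\item[(E2)] On a flat torus, a linear elliptic operator $\alpha^{ij}D_{ij}+\beta^iD_i-\gamma$ with smooth coefficients, $(\alpha^{ij})>0$ and $\gamma>0$ is an isomorphism $C^{2,\alpha}\to C^\alpha$. This is the Fredholm alternative combined with the maximum principle.
\item[(E3)] Near each point of $\partial\Omega$ the function $d$ is $C^2$, and $\Delta d=-\sum_i\kappa_i/(1-\kappa_id)$, where $\kappa_i$ are the principal curvatures at the nearest boundary point; see \cite[Section 14.6]{GT}. In particular $\Delta d=-H_{\partial\Omega}$ on $\partial\Omega$, and if $H_{\partial\Omega}\ge0$ then $\Delta d\le0$ in $\overline\Omega$ near $\partial\Omega$.
\end{enumerate}

\section{The Plateau problem at infinity}\label{sec3}

\subsection{Spherical barriers}
For a point $q\in\R^{n+1}$ at height $T$, consider the vector field $X_q(p)=\lambda(p)\,(p-q)/|p-q|$. Since $D\lambda=\lambda f(x_0)\partial_0$, we have
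\begin{equation}\label{divX}
\diver X_q=\frac{\lambda}{|p-q|}\big(n+(x_0-T)f(x_0)\big)=\frac{\lambda}{|p-q|}\cdot\frac{(nT-1)x_0+T}{x_0^2}.
\end{equation}
This is negative for $T=0$ and positive for $T=1$. Put $o=(1;0)$. By a \emph{half-ball} we mean a set $B_r(q)\cap\h^{n+1}$ with $q\in\bi\h^{n+1}$.

\begin{lemma}\label{cut}
Let $G$ be a half-ball or a set of the form $\h^{n+1}\setminus\overline{B_r(o)}$. Let $E$ have locally finite perimeter, with $\Haus^n(\partial^*E\cap\partial G)=0$, and let $V$ be open with $E\cap G\Subset V\Subset\h^{n+1}$. If $|E\cap G|>0$, then $P(E\setminus G;V)<P(E;V)$.
\end{lemma}

\begin{proof}
Take $X=X_q$ for a half-ball centered at $q$, and $X=-X_o$ in the other case. Then $|X|=\lambda$ and $\diver X<0$ on $G$, and $X/\lambda$ is the outer unit normal along $\partial G$. Let $E^{(1)}$ be the set of density points of $E$. The divergence theorem on $E\cap G$, with the formulas for the reduced boundaries of $E\cap G$ and $E\setminus G$ in \cite[Theorem 16.3]{maggi}, gives
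\[
0>\int_{E\cap G}\diver X\ \ge\ \int_{E^{(1)}\cap\partial G}\lambda\,\di\Haus^n-P(E;G)=P(E\setminus G;V)-P(E;V).\qedhere
\]
\end{proof}

For a given set $E$ and a given center, the condition $\Haus^n(\partial^*E\cap\partial G)=0$ holds for all but countably many radii. We call these radii \emph{good}.

\subsection{Proof of Theorem \ref{thmA}}
For $k\ge1$, let $A_k$ be the union of the closed cubes of the grid $k^{-1}\mathbb Z^n$ that meet $A$, and let $Z_k=(0,1/k)\times A_k$. Fix $R$ such that $Z_k\subset B_R(o)$ for all $k$. Let $\mathscr C_k$ be the class of bounded sets $E\subset\h^{n+1}$ of locally finite perimeter with $E\cap\{x_0<1/k\}=Z_k$. It contains $Z_k$. We minimize $P(E;\{x_0>1/(2k)\})$ over $\mathscr C_k$.

By Lemma \ref{cut}, intersecting $E\in\mathscr C_k$ with $B_r(o)$, for a good $r\in(R,R+1)$, does not increase this functional. So (G1) yields a minimizer $E_k\subset B_{R+1}(o)$, and $E_k$ is minimizing in $\{x_0>1/k\}$. By (G1) and a diagonal argument, a subsequence converges in $L^1_{\rm loc}$ to a bounded set $E$ which is minimizing in $\h^{n+1}$.

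Let $W$ be the set of points of $\h^{n+1}$ all of whose neighbourhoods meet $E$ in positive measure. It is closed in $\h^{n+1}$ and bounded. The characteristic function of $E$ is locally a.e.\ constant off $\spt\partial[E]$, which is a null set by (G2). Hence $[W]=[E]$, and (G2) gives assertion (2).

\medskip
{\bf Claim:} {\em Let $G$ be a half-ball with center $q\notin\Sigma$ and radius $r<\dist(q,\Sigma)$. Then $G\cap W=\emptyset$ if $q\notin A$, and $G\subset W$ if $q\in A$.}

{\em Proof of the claim.} Fix $r'$ with $r<r'<\dist(q,\Sigma)$. For each $k$, let $G_k$ be a half-ball centered at $q$ whose radius lies in $(r,r')$ and is good for $E_k$. If $q\notin A$, then $G_k\cap Z_k=\emptyset$ for large $k$. Thus $E_k\cap G_k\subset\{x_0\ge1/k\}$ and $E_k\setminus G_k\in\mathscr C_k$, so Lemma \ref{cut} and minimality force $|E_k\cap G_k|=0$. If $q\in A$, then $G_k\setminus E_k\subset\{x_0\ge1/k\}$ and $E_k\cup G_k\in\mathscr C_k$. The lemma, applied to the complement of $E_k$, now forces $|G_k\setminus E_k|=0$. In both cases we conclude by letting $k\to\infty$. \claimend

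As $W$ is bounded, ${\rm p}_\infty\notin\partial_\infty W$. The claim then gives $\operatorname{int}A\subset\partial_\infty W\subset A$, and $\partial_\infty W=A$ because $\partial_\infty W$ is closed. The half-balls in the claim miss $\spt M$, so $\partial_\infty\spt M\subset\Sigma$. Conversely, a point $q\in\Sigma$ is a limit both of points of $\operatorname{int}A$ and of points outside $A$. Hence every half-ball centered at $q$ contains a half-ball inside $W$ and one disjoint from $W$. Being connected, it must meet $\spt M$. Therefore $q\in\partial_\infty\spt M$, and (1) is proved. \qed

\begin{remark}
Horo-expanders of dimension $k$ are minimal for the metric $\mu^2\g_\R$, where $\mu=x_0^{-1}e^{1/(kx_0)}$. In this metric, all principal curvatures of $\partial B_r(o)\cap\h^{n+1}$ with respect to the inner normal are equal to
\[
\frac1{\mu}\left(\frac1r-\frac{x_0-1}{r}\Big(\frac1{x_0}+\frac1{kx_0^2}\Big)\right)=\frac{(k-1)x_0+1}{k\,r\,\mu\,x_0^2}>0 .
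\]
These spheres are thus strictly convex, and they separate any bounded set from ${\rm p}_\infty$. The existence of such barriers was left open at the end of \cite[Section 4]{MRSS}, in connection with higher codimension. We do not pursue that problem here.
\end{remark}

\section{The Dirichlet problem at infinity}\label{sec4}

\subsection{Gradient estimates and the equation on a torus}
Both of our gradient bounds come from one inequality. In this subsection $J$ and $a^{ij}$ are always those of $u$.

\begin{lemma}\label{bernstein}
Let $u$ and $\eta$ be smooth functions. At a positive interior local maximum of $\eta J$,
\[
J^2a^{ij}\eta_{ij}+\eta\,\langle Du,D(Lu)\rangle\le0 .
\]
\end{lemma}

\begin{proof}
From $JJ_i=u_ku_{ki}$ we obtain
\[
JJ_{ij}=a^{kl}u_{ki}u_{lj}+u_ku_{kij}\qquad\text{and}\qquad u_k(D_ka^{ij})u_{ij}=-2a^{ij}J_iJ_j .
\]
Since $a^{ij}a^{kl}u_{ki}u_{lj}\ge0$, it follows that $Ja^{ij}J_{ij}-2a^{ij}J_iJ_j\ge\langle Du,D(Lu)\rangle$. At the maximum we have $\eta_i=-\eta J_i/J$, and so
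\[
0\ge Ja^{ij}(\eta J)_{ij}=J^2a^{ij}\eta_{ij}+\eta\big(Ja^{ij}J_{ij}-2a^{ij}J_iJ_j\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{interior}
Let $u$ be a smooth solution of $Lu=f(u)$ on $\overline{B_r(z)}$ with $0<m\le u\le b$. Then $|Du(z)|\le C(n,r,m,b)$.
\end{lemma}

\begin{proof}
Put
\[
\zeta=\frac12+\frac u{2b}-\frac{|x-z|^2}{r^2},\qquad C_0=\frac{|f(m)|}{2b}+\frac{2n}{r^2},\qquad K=16b^2C_0,\qquad \eta=e^{K\zeta}-1 .
\]
Then $\zeta\le1$, $\zeta(z)\ge1/2$, and $\zeta\le0$ on $\partial B_r(z)$. So $\eta J$ attains a positive maximum at an interior point. As $\langle Du,D(Lu)\rangle=f'(u)|Du|^2\ge0$, Lemma \ref{bernstein} gives $a^{ij}\eta_{ij}\le0$ there, whence
\[
KJ^{-2}|D\zeta|^2\le Ka^{ij}\zeta_i\zeta_j\le-a^{ij}\zeta_{ij}\le C_0 .
\]
At that point, therefore, $J/(4b)\ge|D\zeta|\ge(J-1)/(2b)-2/r$, that is, $J\le2+8b/r$. Consequently $(e^{K/2}-1)J(z)\le(e^K-1)(2+8b/r)$.
\end{proof}

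\begin{lemma}\label{torus}
Let $\mathbb T$ be a flat torus and let $F=F(x,t)$ be smooth on $\mathbb T\times(0,\infty)$, with $F_t>0$. Suppose that $F(\cdot,m)\le0$ for a constant $m>0$, and that $Lw\le F(\cdot,w)$ for a smooth function $w>0$. Then $Lu=F(\cdot,u)$ has a smooth solution with $m\le u\le w$.
\end{lemma}

\begin{proof}
Let $g=Lw-F(\cdot,w)\le0$, and consider for $s\in[0,1]$ the equation
\[
Lu=F(\cdot,u)+sg .
\]
The set of $s$ for which it has a smooth positive solution contains $1$, with $u=w$. It is open by (E1), (E2) and the implicit function theorem. To see that it is closed, let $u$ be a solution. At a maximum of $u-w$, \eqref{touch} gives $F(\cdot,u)\le F(\cdot,w)+(1-s)g\le F(\cdot,w)$, so $u\le w$ on $\mathbb T$. At a minimum of $u$ we have $F(\cdot,u)\ge Lu\ge0$, so $u\ge m$ on $\mathbb T$. At a maximum of $J$, Lemma \ref{bernstein} with $\eta=1$ gives
\[
F_t\,|Du|^2\le|D_xF+sDg|\,|Du| .
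\]
Thus $u$, $1/u$ and $|Du|$ are bounded independently of $s$, and closedness follows from (E1). In particular there is a solution for $s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}. Part (1) - Existence}
After a rigid motion, $\Omega\subset\{|x_1|<R-1\}$ for some $R>1$. Extend $\phi$ to a continuous function on $\R^n$ with values in $[0,\sup\phi]$, and fix
\[
b\ge\sup\phi+3\qquad\text{such that}\qquad f(b-2)\ge-\frac1{4R^2}.
\]
For each integer $k\ge2$, let $\mathbb T_k$ be the torus with fundamental cube $Q_k=[-\pi Rk,\pi Rk]^n$, and let $\Omega_k=\Omega\cap B_k(0)$. Choose $\chi_k,\phi_k\in C^\infty(\mathbb T_k)$ such that:
\begin{enumerate}[\rm(i)]
\item $0\le\chi_k\le k$, $\chi_k=0$ on $\Omega_k$, and $\chi_k=k$ at all points of $Q_k$ at distance at least $1/k$ from $\Omega_k$;
\item $0\le\phi_k\le\sup\phi$, and $\phi_k\to\phi$ locally uniformly on $\R^n$.
\end{enumerate}
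The penalized equation is
\begin{equation}\label{pen}
Lu_k=F_k(x,u_k)\quad\text{on }\mathbb T_k,\qquad\text{where}\quad F_k(x,t)=f(t)+\chi_k(x)\big(t-\phi_k(x)\big).
\end{equation}
On $\Omega_k$ it coincides with \eqref{SE}.

\medskip
{\bf Claim 1} ({\em Solvability and height estimate}){\bf:} {\em Equation \eqref{pen} has a smooth solution with $0<u_k\le b$. Moreover, $u_k(z)\ge\dist(z,\partial\Omega_k)$ for $z\in\Omega_k$.}

{\em Proof of the claim.} Clearly $\partial_tF_k>0$, and $F_k(\cdot,m)\le f(m)+km\le0$ for small $m>0$. Consider the function
\[
w=b-1+\cos(x_1/R)\qquad\text{on }\mathbb T_k .
\]
It satisfies $b-2\le w\le b$, $w-\phi_k\ge1$ and $Lw=w''/(1+(w')^2)$. At points of $Q_k$ with $|x_1|\le R$ we have $\cos(x_1/R)\ge1/2$, so $Lw\le-1/(4R^2)\le f(w)\le F_k(\cdot,w)$. At the other points $\chi_k=k$, so $Lw\le1\le f(w)+k\le F_k(\cdot,w)$. Lemma \ref{torus} now provides $u_k$.

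If $B_r(z)\subset\Omega_k$, the half-sphere $v=\sqrt{r^2-|x-z|^2}$ satisfies $Lv=-n/v>f(v)$. A positive maximum of $v-u_k$ on $\overline{B_r(z)}$ would be interior, and there $f(v)<Lv\le Lu_k=f(u_k)<f(v)$, which is absurd. Hence $u_k(z)\ge r$. \claimend

By Claim 1, Lemma \ref{interior} and (E1), a subsequence of $\{u_k\}$ converges locally smoothly in $\Omega$ to a solution $u$ of \eqref{SE} with $0<u\le b$. It remains to identify its boundary values. Fix $y\in\partial\Omega$ and $\eps>0$.

\medskip
{\bf Claim 2} ({\em Boundary barrier}){\bf:} {\em There are a bounded open neighbourhood $U$ of $y$ in $\R^n$ and a function $h\in C^2(\overline U)$ such that $|\phi-\phi(y)|<\eps$ on $\overline U$ and}
\[
h(y)=0,\qquad h\ge-\eps\ \text{ on }\overline U,\qquad h\ge b-\eps\ \text{ on }\partial U,\qquad Lh<f(\eps)\ \text{ on }\overline U\cap\overline\Omega .
\]

{\em Proof of the claim.} By (E3) there is a ball $B=B_r(y)$ such that $d\in C^2(\overline B)$, $\Delta d\le0$ on $\overline B\cap\overline\Omega$, and $|\phi-\phi(y)|<\eps$ on $\overline B$. Put
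\[
g=\frac{b\,|x-y|^2}{r^2},\qquad\mu=\frac{2nb}{r^2}+|f(\eps)|+1,\qquad\psi(t)=\frac{\log(1+\kappa t)}{\mu}\quad\text{for }t\ge0,
\]
where $\kappa>0$ is to be chosen. Extend $\psi$ to a smooth function on $\R$ with $\psi\ge-\eps$, and let $\delta>0$ satisfy $\psi(\delta)=b$. We take
\[
U=B\cap\{d<\delta\}\qquad\text{and}\qquad h=g+\psi(d).
\]
The first three properties of $h$ are immediate. On $\overline U\cap\overline\Omega$ we have $0\le d\le\delta$, so that $\psi''=-\mu(\psi')^2$ and $\psi'\ge\kappa e^{-\mu b}/\mu$. Let $J$ and $a^{ij}$ be those of $h$. Since $Dh=Dg+\psi'Dd$, we have $\psi'\to\infty$ and $J/\psi'\to1$ uniformly on this set as $\kappa\to\infty$. Using $D^2d\,Dd=0$, $\Delta d\le0$ and $a^{ij}d_id_j\ge J^{-2}$, we find
\begin{align*}
Lh&=a^{ij}g_{ij}+\psi'\left(\Delta d-\frac{D^2d(Dg,Dg)}{J^2}\right)+\psi''a^{ij}d_id_j\\
&\le\frac{2nb}{r^2}+\frac{\psi'}{J^2}\,|D^2d|\,|Dg|^2-\mu\,\frac{(\psi')^2}{J^2}=f(\eps)-1+o(1).
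\end{align*}
So the last property holds once $\kappa$ is large. \claimend

{\bf Claim 3} ({\em Boundary values}){\bf:} {\em For all large $k$, we have $|u_k-\phi(y)|\le h+3\eps$ on $\overline U$.}

{\em Proof of the claim.} The compact set $Z=\{x\in\overline U:Lh(x)\ge f(\eps)\}$ is disjoint from $\overline\Omega$. Hence, for all large $k$,
\[
\chi_k=k\ \text{ on }Z,\qquad|\phi_k-\phi(y)|\le\eps\ \text{ on }\overline U,\qquad f(\eps)+\eps k>{\max}_{\overline U}Lh .
\]
Suppose that, for such a $k$ and a sign $\sigma\in\{1,-1\}$, the maximum of $\sigma(u_k-\phi(y))-h$ on $\overline U$ exceeds $3\eps$. Since $|u_k-\phi(y)|\le b$, it is attained at some $x\in U$. There $\sigma(u_k-\phi(y))>2\eps$, and so $\sigma(u_k-\phi_k)>\eps$. Also $\sigma f(u_k)\ge f(\eps)$ at $x$: for $\sigma=1$ because $u_k>\eps$, and for $\sigma=-1$ because $f<0$. From \eqref{touch} and \eqref{pen} we get
\[
Lh(x)\ge\sigma Lu_k(x)\ge f(\eps)+\eps\chi_k(x).
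\]
This shows first that $x\in Z$, and then that $Lh(x)\ge f(\eps)+\eps k$, a contradiction. \claimend

Letting $k\to\infty$ gives $|u-\phi(y)|\le h+3\eps$ on $U\cap\Omega$. Since $h(y)=0$ and $\eps$ is arbitrary, $u(x)\to\phi(y)$ as $x\to y$. Thus $u$ extends continuously to $\overline\Omega$ with boundary value $\phi$. \qed

\subsection{Proof of Theorem \ref{thmB}. Part (2) - Non-existence}
The next lemma bounds a solution without any information on the part of the boundary where $\rho=0$.

\begin{lemma}\label{sqrt}
For $\theta,\ell>0$ there is $C=C(n,\theta,\ell)>0$ with the following property. Let $V\subset\R^n$ be bounded and open, and let $u,\rho\in C^2(V)\cap C(\overline V)$ satisfy
\[
u>0,\qquad Lu=f(u),\qquad0<\rho\le\ell,\qquad|D\rho|=1,\qquad\Delta\rho\ge\theta\qquad\text{in }V .
\]
If $c\ge1$ and $u\le c$ on $\partial V\cap\{\rho>0\}$, then $u\le c+C$ on $\overline V$.
\end{lemma}

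\begin{proof}
Choose $\beta>0$ with $\beta\theta/2-1/\beta\ge(n+1)\sqrt\ell$, and put $C=\beta\sqrt\ell$. For $s>0$ consider
\[
v=c+C-\beta\sqrt{\rho-s}\ \ge c\qquad\text{on }\ \overline V\cap\{\rho\ge s\}.
\]
Suppose that $u-v$ has a positive maximum on this set, at a point $x$. Then $u(x)>c$, so $x\in V$. Moreover $\rho(x)>s$, since otherwise $u-v$ would have derivative $+\infty$ at $x$ in the direction $D\rho(x)$. Now \eqref{touch} and \eqref{profile}, with $\omega''/(1+(\omega')^2)\le\omega''/(\omega')^2$, give at $x$
\[
-(n+1)=f(1)<f(u)\le Lv\le\frac{1/\beta-\beta\theta/2}{\sqrt{\rho-s}}\le-(n+1),
\]
which is impossible. So $u\le v\le c+C$ wherever $\rho\ge s$. As $s>0$ is arbitrary and $u$ is continuous, the lemma follows.
\end{proof}

Let $\Omega$ be bounded and $H_{\partial\Omega}(y)<0$; in particular $n\ge2$. Put $\ell=\diam\Omega$. By (E3) there are $a>0$ and $0<\theta\le(n-1)/\ell$ such that $d$ is $C^2$ and $\Delta d\ge\theta$ on $B_{2a}(y)$. With $C$ as in Lemma \ref{sqrt}, define
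\[
\phi(x)=1+3C\max\big\{1-|x-y|/a,\ 0\big\}\qquad\text{for }x\in\partial\Omega .
\]
Assume that $u\in C^2(\Omega)\cap C(\overline\Omega)$ is a positive solution of \eqref{SE} with boundary value $\phi$. The lemma with $V=\Omega\setminus\overline{B_a(y)}$, $\rho=|x-y|-a$ and $c=1$ gives $u\le1+C$ on this set, which contains $\Omega\cap\partial B_{2a}(y)$. We may therefore apply it again with $V=\Omega\cap B_{2a}(y)$, $\rho=d$ and $c=1+C$. We obtain $u(y)\le1+2C<\phi(y)$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{alias} L. Al\'ias, J.-H. de Lira and M. Rigoli, \emph{Mean curvature flow solitons in the presence of conformal vector fields}, J. Geom. Anal. \textbf{30} (2020), 1466--1529.

\bibitem{anderson} M. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. \textbf{69} (1982), 477--494.

\bibitem{bergner} M. Bergner, \emph{The Dirichlet problem for graphs of prescribed anisotropic mean curvature in $\R^{n+1}$}, Analysis (Munich) \textbf{28} (2008), 149--166.

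\bibitem{CHH} J.-B. Cast\'eras, E. Heinonen and I. Holopainen, \emph{Dirichlet problem for $f$-minimal graphs}, J. Anal. Math. \textbf{138} (2019), 917--950.

\bibitem{CHR} J.-B. Cast\'eras, I. Holopainen and J. Ripoll, \emph{Convexity at infinity in Cartan-Hadamard manifolds and applications to the asymptotic Dirichlet and Plateau problems}, Math. Z. \textbf{290} (2018), 221--250.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{giusti} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, Basel, 1984.

\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space}, Invent. Math. \textbf{88} (1987), 217--224.

\bibitem{ilmanen} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no. 520.

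\bibitem{JS} H. Jenkins and J. Serrin, \emph{The Dirichlet problem for the minimal surface equation in higher dimensions}, J. Reine Angew. Math. \textbf{229} (1968), 170--187.

\bibitem{korevaar} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45}, Part 2 (1986), 81--89.

\bibitem{lang} U. Lang, \emph{The existence of complete minimizing hypersurfaces in hyperbolic manifolds}, Int. J. Math. \textbf{6} (1995), 45--58.

\bibitem{maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, Cambridge, 2012.

\bibitem{MRSS} L. Mari, J. Rocha de Oliveira, A. Savas-Halilaj and R. Sodr\'e de Sena, \emph{Conformal solitons for the mean curvature flow in hyperbolic space}, arXiv:2307.05088 (2023).

\bibitem{MS} C. Mooney and O. Savin, \emph{Regularity results for the equation $u_{11}u_{22}=1$}, arXiv:1806.05532 (2018).

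\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{serrin} J. Serrin, \emph{The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables}, Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969), 413--496.

\bibitem{simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol. 3, Canberra, 1983.

\end{thebibliography}

\end{document}
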